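# Arnol'd Diffusion and Its Quantum Border in Coupled Nonlinear Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a rigorous theory of the quantum Arnol'd diffusion for two weakly coupled quartic oscillators driven by a two-frequency force. For coupling $\mu\to0$ and $\mu\ln(1/\mu)\ll\hbar\ll\sqrt\mu$, we prove that a packet launched in the stochastic layer follows an explicit unitary map for any multiple of the Ehrenfest time. Transport along the resonance is controlled by the typical number $g$ of quanta exchanged in one passage along the separatrix. For large $g$ and a thin layer, it is diffusive with the classical coefficient. For small $g$ it is frozen at generic tuning, and ballistic when the oscillators are exactly midway between the driving frequencies. The number of levels in the layer diverges in all three cases, so this number does not determine the quantum border.

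---

In a nearly integrable Hamiltonian system, chaos is concentrated in thin layers around the separatrices of nonlinear resonances [1]. With more than two degrees of freedom, invariant tori cannot isolate these layers, and a trajectory may travel along a resonance while staying inside its layer. This is the Arnol'd diffusion [2]. Its rate is usually estimated by Chirikov's method [3]. Each passage along the separatrix changes the energy by a Melnikov–Arnol'd integral, and the phases of successive passages are assumed to be independent.

Less is known in quantum mechanics. Shuryak argued that quantization stabilizes a sufficiently thin layer [4], and Leitner and Wolynes studied localization in the stochastic pump model [5]. Demikhovskii, Izrailev and Malyshev [6,7] simulated two coupled oscillators and found a diffusion-like spreading, slower than the classical one, which eventually saturates. They took the number $M_s$ of levels inside the layer as the control parameter, with diffusion at large $M_s$ and complete suppression at $M_s\approx1$. More recently, a classical drift was shown to destroy the localization [8]. These results are numerical or heuristic. An obstacle to a proof is that a single passage along the separatrix already outlasts the Ehrenfest time.

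In this Letter we derive the transport laws from the Schrödinger equation for the model of Ref. [6]. Our tool is a quantum separatrix map. Such maps have been obtained before by quantizing the classical map, in order to study localization across a layer [9]. The closest rigorous result is due to Paul [10], who proved that in an autonomous one-dimensional system a packet placed at a saddle is repeatedly reconstructed there. Our matching argument is of the same type (see also [11]), and the scattering matrix of the saddle is well known [12]. What is new is the derivation of the map for the driven two-oscillator system, and the three regimes of transport along the resonance that follow from it.

The Hamiltonian is

$$H=H_x+H_y-\mu xy-f_0x(\cos\Omega_1t+\cos\Omega_2t),\qquad H_x=\frac{p_x^2}{2}+\frac{x^4}{4},\tag{1}$$

with $H_y$ of the same form and $\mu>0$. Let $e(I)\propto I^{4/3}$ be the classical energy of one oscillator. Fix an action $I$, and put $\omega=e'(I)$ and $\beta=e''(I)$. On this orbit $x=X(\Theta)=\sum_jX_je^{ij\Theta}$, where $X_j\propto1/\cosh(\pi j/2)$ for odd $j$ and $X_j=0$ for even $j$ [3].

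We take $\hbar=I/(n_0+\frac12)$ and write $|k,l\rangle$ for the uncoupled state with quantum numbers $n_0+k$ and $n_0+l$. Phases are chosen so that $x_{n+1,n}>0$ near $n_0$. The position along the coupling resonance is $q=k+l$, and the absorbed energy is $\hbar\omega q$ to leading order.

The resonance behaves as a pendulum. Its potential $W$, Lyapunov exponent $\lambda$ and effective Planck constant $h$ are

$$W(\varphi)=\frac1{c_2}\sum_jX_j^2(\cos j\varphi-1),\qquad \lambda=\sqrt{2\beta c_2\mu},\qquad h=\frac{2\beta\hbar}{\lambda},\tag{2}$$

where $c_2=\sum_jj^2X_j^2$. Note that $W=-\varphi^2/2+O(\varphi^4)$ and that $W<0$ on $(0,2\pi)$.

The separatrix $\varphi_0(s)$ solves $\varphi_0'=\sqrt{-2W(\varphi_0)}$ with $\varphi_0(0)=\pi$. It satisfies $\varphi_0(-s)=2\pi-\varphi_0(s)$, and $\varphi_0\simeq c_0e^s$ as $s\to-\infty$. In the time $\tau=\lambda t$, one passage will take

$$L=\ln(c_0^2/h).$$

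The Melnikov–Arnol'd integrals at frequency $\Lambda>0$ are

$$A=2\int\sin\frac{\varphi_0}{2}\cos\Lambda s\,ds,\qquad B=\frac1\Lambda\int\varphi_0'\sin\frac{\varphi_0}{2}\cos\Lambda s\,ds.\tag{3}$$

They are analytic in $\Lambda$ and $A(0)>0$, so $A^2+B^2$ vanishes at most on a discrete set, which we exclude. We parametrize the force by

$$\Omega_{1,2}=\omega+\lambda\Big(\frac\gamma L\pm\Lambda\Big),\qquad G=\frac{f_0X_1}{\hbar\lambda},\qquad g=\frac G2\sqrt{A^2+B^2}.\tag{4}$$

Here $\Lambda$ is the adiabaticity parameter of Ref. [7], and large $\Lambda$ means a thin layer. The number $\gamma$ is the phase slip of the mean driving frequency during one passage. The exact midpoint between the two driving resonances is $\gamma=0$.

The initial state has $q=0$ and sits at the saddle of the resonance:

$$\psi_0=h^{1/4}\sum_k(-1)^k\,\hat u(\sqrt h\,k)\,|k,-k\rangle.\tag{5}$$

The Fourier transform $\hat u$ of the profile $u$ is smooth, compactly supported and normalized in $L^2$, so $\|\psi_0\|\to1$. We study the limit

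$$\mu\to0,\qquad \mu\ln(1/\mu)\ll\hbar\ll\sqrt\mu,\qquad \Lambda,\ \gamma,\ g\ \text{fixed}.\tag{6}$$

In this limit $h\to0$ and $\lambda L/h\to0$. We assume that $L$ converges modulo $4\pi/\Lambda$ to some $\vartheta$, which always holds along a subsequence. The system is observed at the times $t_N=\tau_N/\lambda$, where $\tau_N$ is the multiple of $\pi/\Lambda$ nearest to $NL$.

The map acts on square-integrable functions $\chi(\kappa,s,\sigma)$. Here $\kappa$ is the angle conjugate to $q=-i\partial_\kappa$, the real number $s$ is the time of passage, and $\sigma=\pm1$ labels the branch of the separatrix. The energy across the layer is $w=i\partial_s$. We write $F$ for the flip $\sigma\to-\sigma$ and $\theta=\Lambda s$, and define

$$U=e^{i(\gamma+\pi)q}\,e^{i\vartheta w}\,S(w)\,e^{-igM},\tag{7}$$

$$M=a\sigma\sin\kappa\cos\theta-b\cos\kappa\sin\theta,\qquad (a,b)=\frac{2(A,B)}{\sqrt{A^2+B^2}},$$

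$$S(w)=e^{i\Psi(w)}\,\frac{e^{\pi w/2}-ie^{-\pi w/2}F}{\sqrt{2\cosh\pi w}},\qquad \Psi(w)=w\ln2+\arg\Gamma(\tfrac12-iw).$$

The initial state of the map is $\chi=(2\pi)^{-1/2}e^{i\vartheta w/2}Z_+u$, where $Z_+$ is the unitary transform given in Eq. (13) below. Let $P_N(q)$ be the distribution of $q$ in the state $U^N\chi$.

**Theorem 1.** *Let $P(q,t)$ be the distribution of $q$ for the exact evolution of the state (5) under the Hamiltonian (1). In the limit (6), for every fixed $N$,*

$$\sum_q|P(q,t_N)-P_N(q)|\to0.$$

**Theorem 2.** *The distributions $P_N$ have the following properties.*

*(a) Diffusion. Fix $N$, $\gamma$ and $\varepsilon>0$. If $\Lambda$ is large enough, then for all sufficiently large $g$ the law of $q/g$ is within $\varepsilon$, in the Lévy metric, of the law of*

$$Q_N=\sum_{j=0}^{N-1}\rho(\kappa-j\gamma)\cos\theta_j,\qquad \rho(\kappa)^2=a^2\cos^2\kappa+b^2\sin^2\kappa.\tag{8}$$

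*Here $\kappa,\theta_0,\theta_1,\dots$ are independent uniform angles. The variance of $Q_N$ is exactly $N$. For $\gamma\notin\pi\mathbb Z$, the variable $Q_N/\sqrt N$ is asymptotically standard normal.*

*(b) Freezing. Fix $\Lambda$ and $\vartheta$, and let $\gamma/\pi$ be irrational. Then for every $r$,*

$$\sup_{N\le g^{-r}}\,[1-P_N(0)]\to0\qquad(g\to0).$$

*(c) Ballistic motion. Fix $\Lambda$, $\vartheta$ and $\eta>0$, and let $\gamma=0$ and $N=\lfloor\eta/g^2\rfloor$. As $g\to0$, the probability of odd $q$ vanishes, and for even $q$*

$$P_N(q)\to\sum_{p=\pm1}\int|\chi_p(w)|^2\,J_{q/2}^2\big(\eta\,c_p(w)\big)\,dw.\tag{9}$$

*Here $J_n$ is the Bessel function, and $|\chi_p(w)|^2$ is the initial joint distribution of $w$ and of the parity $F=p$. The function $c_p(w)$ is given by Eq. (18) and is nonzero for almost every $w$.*

*Proof of Theorem 1.* We first reduce (1) to a driven pendulum. Put $\langle k\rangle=1+|k|$. For every $r$, the levels and matrix elements of one oscillator satisfy

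$$\begin{aligned}&\big|E_{n_0+k}-E_{n_0}-\hbar\omega k-\tfrac12\beta\hbar^2k^2\big|\le C\hbar^3\langle k\rangle^3,\\ &\big|x_{n_0+k+j,\,n_0+k}-X_j\big|\le C_r\,\hbar\langle k\rangle\langle j\rangle^{-r}.\end{aligned}\tag{10}$$

For small $\hbar|k|$ and $\hbar|j|$, this follows from the semiclassical action–angle theorem [13]. Near the orbit, a microlocally unitary Fourier integral operator transforms $H_x$ into $e(\hat I)+\hbar^2e_2(\hat I)+O(\hbar^3)$, where $\hat I=\hbar(-i\partial_\Theta+\frac12)$ and $e_2$ is smooth. It transforms $x$ into a pseudodifferential operator on the circle whose principal symbol is the classical $x$.

Outside this range, (10) follows from the two bounds

$$E_n\le C(\hbar\langle n\rangle)^{4/3},\qquad |x_{mn}|\le C_r(\hbar\langle m+n\rangle)^{1/3}\langle m-n\rangle^{-r}.$$

The second is obtained by commuting $x$ with $H_x$ $r$ times. We let $k$ and $l$ run over all integers by adding fictitious levels with quadratic energies and zero matrix elements. This preserves (10) and does not affect the physical states.

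Represent $|k,l\rangle$ by $(-1)^le^{i(k\Theta_x+l\Theta_y)}/2\pi$, with $\Theta_{x,y}=\kappa\pm\varphi/2$. Wave functions are then $2\pi$-periodic in $\kappa$ and obey

$$\psi(\kappa,\varphi\pm2\pi)=\psi(\kappa+\pi,\varphi)=(-1)^q\psi(\kappa,\varphi).\tag{11}$$

Pass to the frame rotating with $e^{-i\omega qt}$, and set $\delta=\gamma/L$. If the levels and matrix elements are replaced by their main terms in (10), the generator of the evolution in $\tau$ becomes

$$-\frac h2\partial_\varphi^2+\frac h8q^2+\frac{X(\Theta_x+\omega t)X(\Theta_y+\omega t)}{hc_2}-\frac{2G}{X_1}\cos\Lambda\tau\,\cos(\omega t+\delta\tau)\,X(\Theta_x+\omega t).$$

Call a state regular if its derivatives of each order $r$ have norm $O(h^{-r})$. Since $\hbar=h\lambda/2\beta$, the bounds (10) show that the replacement makes an error $O(\lambda/h)$ on regular states.

Now average over the fast phase $\omega t$, and drop a constant and the term $hq^2/8$. This gives

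$$i\partial_\tau\psi=\Big[-\frac h2\partial_\varphi^2+\frac{W(\varphi)}h+V\Big]\psi,\qquad V=-2G\cos\Lambda\tau\,\cos\Big(\kappa+\frac\varphi2-\delta\tau\Big).\tag{12}$$

For $\tau=O(L)$, the solution of (12) with initial state (5) is regular and satisfies $\|q^r\psi\|=O(L^r)$. Indeed, choose $C$ so that $H_p=C-\frac12h^2\partial_\varphi^2+W\ge1$. Then $[H_p^r,V]H_p^{-r}=O(h)$, and Gronwall's inequality bounds $\|H_p^r\psi\|$. The operator $q$ commutes with everything in (12) except $V$, whose $\kappa$-derivatives are bounded.

The part of the generator removed by averaging is a multiplication operator of size $O(1/h)$, oscillating at frequency $\omega/\lambda$. Let $Y$ be its zero-mean primitive with respect to the fast time. Then $Y=O(\lambda/h)$, and the same holds for its derivatives in $\kappa$, $\varphi$ and the slow time. The commutator of $e^{-iY}$ with the kinetic term is also $O(\lambda/h)$ on regular states.

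Hence $e^{-iY}\psi$ solves the exact equation with a residual $O(\lambda/h+hL^2)$. By Duhamel's formula, the exact and reduced solutions differ by $O(\lambda L/h+hL^3)=o(1)$ for $\tau=O(L)$. It remains to solve (12).

Near the saddle put $\varphi=\sqrt h\,z$, and define $\mathcal Ju=h^{-1/4}u(\kappa,\varphi/\sqrt h)$ for $|\varphi|<\pi$. The operator $\mathcal J$ is a contraction, commutes with $q$, and is asymptotically isometric. By Poisson summation, $\psi_0=(2\pi)^{-1/2}\mathcal Ju+o(1)$. Furthermore,

$$W/h=-z^2/2+O(hz^4),\qquad V=V|_{\varphi=0}+O(\sqrt h\,|z|).$$

On bounded time intervals, Duhamel's formula therefore reduces (12) to the inverted oscillator $H_\infty=-\frac12(\partial_z^2+z^2)$. The reduction holds up to $o(1)$ and the phase factor $\exp(-i\int V|_{\varphi=0}\,d\tau)$, which does not depend on $z$.

The kernel of $e^{-i\tau H_\infty}$ is

$$(2\pi i\sinh\tau)^{-1/2}\exp\Big\{i\Big[\tfrac12(z^2+z'^2)\coth\tau-\frac{zz'}{\sinh\tau}\Big]\Big\}.$$

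With $\mathcal F$ the unitary Fourier transform, define

$$u_\pm(\xi)=e^{\mp i\pi/4\pm i\xi^2/4}\,\mathcal F^{\pm1}\big[e^{\pm iz^2/2}u\big](\xi),\qquad Z_\pm u(s,\sigma)=|\xi|^{1/2}u_\pm(\xi)\Big|_{\xi=\pm2\sigma e^{\mp s}}.\tag{13}$$

Both $Z_\pm$ are unitary. Substituting $z=\xi\sinh|\tau|$ in the kernel gives, in $L^2$ as $\tau\to\pm\infty$,

$$e^{-i\tau H_\infty}u=|z|^{-1/2}e^{\pm iz^2/2}\,(Z_\pm u)(\tau\mp\ln|z|,\ \pm\operatorname{sgn}z)+o(1).\tag{14}$$

A Fresnel integral yields

$$u_+(\xi)=e^{-i\pi/4}(4\pi)^{-1/2}\int e^{-i\xi\xi'/2}u_-(\xi')\,d\xi'.$$

Apply this to an incoming wave $e^{-iws}$ on the branch $\sigma'$. The outgoing wave on the branch $\sigma$ is $e^{-iws}$ multiplied by

$$(2\pi)^{-1/2}\,2^{iw}\,\Gamma(\tfrac12-iw)\,e^{\sigma\sigma'\pi w/2}\,e^{i(\sigma\sigma'-1)\pi/4}.$$

Since $|\Gamma(\frac12-iw)|^2=\pi/\cosh\pi w$, this says that $Z_+Z_-^{-1}=S(w)$.

We now follow one passage. Suppose that at time $\tau_j$ the state is $\mathcal Je^{-i(\tau_j-jL)H_\infty}u_j$. By density and unitarity we may assume that $\alpha=Z_+u_j$ is smooth and compactly supported. Put $\tau_c=(j+\frac12)L$. On the branch $\sigma$, write $\varphi=\sigma\varphi_0(y)$ and consider the WKB state

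$$\frac{e^{iS_0/h}}{\sqrt{\varphi_0'(y)}}\;\alpha(\kappa,\tau-\tau_c-y,\sigma)\,\exp\Big[-i\int_{\tau_j}^{\tau}V\big(\kappa,\sigma\varphi_0(y-\tau+\tau'),\tau'\big)\,d\tau'\Big],\tag{15}$$

where $S_0=\int_0^{|\varphi|}\sqrt{-2W}$. The two branches are added and extended by means of (11).

The eikonal and transport equations hold exactly for (15). Its residual in (12) is therefore $h/2$ times the second $\varphi$-derivative of the amplitude. We have $\partial_\varphi=\sigma\varphi_0'(y)^{-1}\partial_y$ and $\varphi_0'(y)\asymp e^{-|y|}$, and the logarithmic derivatives of $\varphi_0'$ are bounded. The first two $y$-derivatives of the integral in (15) are bounded uniformly in time, because $\varphi_0'$ and $\varphi_0''$ are integrable.

The residual thus has norm at most $Che^{2|\tau-\tau_c|}$. Its integral over $jL+R\le\tau\le(j+1)L-R$ is at most $Ce^{-2R}$, with $C$ independent of $R$ and $h$.

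Fix a large $R$ and let $h\to0$. At $\tau=jL+R$, on the support of (15),

$$y=\ln|z|-L/2+o(1),\qquad S_0/h=z^2/2+o(1).$$

So (15) agrees with the outgoing form in (14). At $\tau=(j+1)L-R$ the packets are near $\varphi=\pm2\pi$. With $z$ measured from these points,

$$y=L/2-\ln|z|+o(1),\qquad S_0/h=S_*/h-z^2/2+o(1),$$

where $S_*=\int_0^{2\pi}\sqrt{-2W}$ is the same on both branches. So (15) agrees with the incoming form in (14). Returning to $\varphi=0$ by (11) produces the factor $(-1)^q$.

The total phase gained between $\tau_j$ and $\tau_{j+1}$ is, up to $o(1)$, the integral of $V$ along $\varphi=\sigma\varphi_0(\tau-\tau_c-s)$. On this path

$$V=2G\cos\Lambda\tau\Big[\sigma\sin(\kappa-\delta\tau)\sin\frac{\varphi_0}2-\cos(\kappa-\delta\tau)\cos\frac{\varphi_0}2\Big].$$

The first term is localized near $\tau_c$ and gives the integral $A$. In the second we integrate by parts. There are no boundary terms, since $\sin\Lambda\tau_j=\sin\Lambda\tau_{j+1}=0$. The derivative of $\cos(\varphi_0/2)$ gives the integral $B$. The derivative of $\cos(\kappa-\delta\tau)$ contributes $O(\delta)$ after one more integration by parts. The total phase is therefore $gM_j+o(1)$, where

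$$M_j=M\big(\kappa-(j+\tfrac12)\gamma,\ \Lambda[s+(j+\tfrac12)\vartheta],\ \sigma\big).$$

Letting $h\to0$ and then $R\to\infty$, we find that the state at $\tau_{j+1}$ has the form assumed at $\tau_j$, up to a global phase and $o(1)$. Its profile is determined by

$$Z_+u_{j+1}=S(w)(-1)^q\,e^{-igM_j}\,Z_+u_j.$$

Finally, $M_j=T^{-j-1/2}MT^{j+1/2}$ with $T=e^{i\gamma q+i\vartheta w}$, and $T$ commutes with $S$ and $q$. Hence $Z_+u_N=T^{-N-1/2}U^N\chi$. The operators $T$, $Z_+$ and $e^{-i\tau H_\infty}$ do not change the distribution of $q$, which proves the theorem. ∎

*Proof of Theorem 2.* We begin with part (a). Stirling's formula, which may be differentiated, gives

$$\Psi(w)=w\ln(2e/|w|)+O(1/|w|).\tag{16}$$

Thus $S(w)$ approaches $e^{i\Psi}$ as $w\to+\infty$, and $-ie^{i\Psi}F$ as $w\to-\infty$.

Fix $\Lambda$, regard $1/g$ as a Planck constant, and put $v=w/g\Lambda$ and $Q=q/g$. Away from $v=0$, each factor of $U$ is a semiclassical Fourier integral operator. By Egorov's theorem [14], semiclassical measures are transported there by the classical separatrix map

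$$\begin{gathered}\bar v=v+\partial_\theta M,\qquad \bar Q=Q-\partial_\kappa M,\qquad \bar\sigma=\sigma\operatorname{sgn}\bar v,\\ \bar\theta=\theta+\theta_*-\Lambda\ln|\bar v|,\qquad \bar\kappa=\kappa-\gamma-\pi.\end{gathered}\tag{17}$$

Here $\theta_*=\Lambda[\vartheta+\ln(2/g\Lambda)]$. Translations of $s$ by $2\pi/\Lambda$ commute with $U$, so $\theta_*$ matters only modulo $2\pi$. We pass to a subsequence of $g$ along which it converges. The estimates below are uniform in $\theta_*$.

The initial measure is $|\chi|^2\,ds\,d\kappa$, placed at $v=Q=0$. After $N$ steps, any limit measure dominates the image of that part of the initial measure whose orbit avoids $\bar v=0$. It is therefore enough to show that, for large $\Lambda$, this part has mass close to one and obeys (8) approximately.

We use the familiar method of strongly stretched curves (cf. [15]). At fixed $\kappa$ and $\sigma$, both kicks in (17) are harmonics in $\theta$. The amplitude of $\partial_\kappa M$ is $\rho(\kappa)$, and that of $\partial_\theta M$ is $\tilde\rho=\rho(\kappa+\pi/2)$. Fix a small $\epsilon$. Since $a^2+b^2=4$, discarding a set of $\kappa$ of measure $O(N\epsilon)$ ensures that $\tilde\rho\ge\epsilon$ at all $N$ steps. Below, $o(1)$ refers to $\Lambda\to\infty$ at fixed $\epsilon$ and $N$.

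We claim that at step $j$ the distribution is, up to mass $O(j\sqrt\epsilon)+o(1)$, a mixture of curves with the following properties:

- Each is a graph $v(\theta)$ over an interval of length $2\pi$, with fixed $\sigma$ and uniformly distributed $\theta$.
- The first two derivatives of $v(\theta)$ are $o(1)$.
- All earlier kicks are constant along the curve up to $o(1)$.

This holds at $j=0$, because for any integrable density in $s$ the phase $\Lambda s$ becomes uniform in total variation.

On such a curve, $\bar v=v_0+\tilde\rho\cos(\theta+{\rm const})+o(1)$ in $C^2$, with $v_0$ constant. Remove the arcs on which the main term or its derivative has modulus less than $\epsilon^2$. Their total length is $O(\sqrt\epsilon)$. On the boundedly many remaining arcs, $\bar\sigma$ is constant and

$$|d\bar\theta/d\theta|\ge c\Lambda,\qquad |d^2\bar\theta/d\theta^2|\le C\Lambda,$$

where $c$ and $C$ depend only on $\epsilon$ and $N$.

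Cut these arcs into pieces on which $\bar\theta$ changes by $2\pi$. The pieces have length $O(1/\Lambda)$, and the leftover mass is $O(1/\Lambda)$. On the image of each piece, the density of $\bar\theta$ is uniform up to a factor $1+O(1/\Lambda)$, and the first two derivatives of $\bar v(\bar\theta)$ are $O(1/\Lambda)$. This proves the claim.

Each phase is therefore asymptotically uniform and independent of the past, including the current branch. Since $\rho$ is $\pi$-periodic, we obtain (8).

The variance of $Q_N$ is $N(a^2+b^2)/4=N$. Given $\kappa$, the terms of (8) are independent and bounded. For $\gamma\notin\pi\mathbb Z$ their variances sum to $N+O(1)$ uniformly in $\kappa$, so the central limit theorem applies. This proves (a).

For parts (b) and (c), note that $M$ changes $w$ by $\pm\Lambda$ and $q$ by $\pm1$. A component of $\chi$ with given $w$ thus evolves on the lattice of states $|\nu,q,p\rangle$ with energy $w+\Lambda\nu$, parity $F=p$, and $\nu+q$ even.

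It suffices to show, for almost every $w$, that the evolved vector approaches in norm an explicit vector that remains at $\nu=0$ with unchanged parity. Dominated convergence then gives the result for $\chi$ supported in a $w$-interval shorter than $\Lambda$. Linearity and unitarity extend it to all $\chi$.

At $g=0$ the map is diagonal, with eigenvalues

$$z_{\nu,q,p}=e^{i(\gamma+\pi)q+i\vartheta(w+\Lambda\nu)}S_p(w+\Lambda\nu),$$

where $S_p$ is $S$ with $F$ replaced by $p$. The ratio $z_{\nu,q,p'}/z_{0,0,p}$ is analytic in $w$, and there are three cases:

- If $\nu\ne0$, its argument is unbounded as $w\to-\infty$ by (16), so it is not constant.
- If $\nu=0$ and $p'=-p$, it is proportional to $[(e^{\pi w}+i)/(e^{\pi w}-i)]^{p}$, so it is again not constant.
- If $\nu=0$ and $p'=p$, it equals $e^{i\gamma q}$.

For irrational $\gamma/\pi$ and almost every $w$, the eigenvalue $z_{0,0,p}$ therefore differs from all the others. Each order of perturbation theory involves only finitely many lattice sites, so the series can be constructed to any order $r$. It gives a vector $\phi=|0,0,p\rangle+O(g)$ and a number $z$ with $U\phi=z\phi+O(g^{r+1})$. By unitarity we may take $|z|=1$. Consequently,

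$$U^N|0,0,p\rangle=z^N|0,0,p\rangle+O(g+Ng^{r+1}),$$

which proves (b).

For $\gamma=0$, replace $(-1)^q$ by $(-1)^\nu$. Then $\kappa$ is conserved, and for each $\kappa$ we have a map on the states $|\nu,p\rangle$. By the first two cases above, the initial eigenvalue $z_{0,p}$ differs from all the others for almost every $w$.

The operator $M$ has no diagonal part. Second-order perturbation theory for the unitary map therefore gives the approximate eigenvalue $z_{0,p}\exp(-ig^2\mathcal E)$, with error $O(g^3)$ uniformly in $\kappa$. Here

$$\mathcal E=\frac12\sum_{\nu=\pm1}\sum_{p'}|\langle\nu,p'|M|0,p\rangle|^2\cot\frac{\Delta_{\nu,p'}}2,\qquad \Delta_{\nu,p'}=\arg\frac{z_{\nu,p'}}{z_{0,p}}.$$

Multiplication by $\sigma$ reverses the parity. The squared matrix elements are therefore $\frac14b^2\cos^2\kappa$ for $p'=p$, and $\frac14a^2\sin^2\kappa$ for $p'=-p$. Hence $\mathcal E={\rm const}+c_p\cos2\kappa$, with

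$$c_p(w)=\frac1{16}\sum_{\nu=\pm1}\Big[b^2\cot\frac{\Delta_{\nu,p}}2-a^2\cot\frac{\Delta_{\nu,-p}}2\Big].\tag{18}$$

After $\lfloor\eta/g^2\rfloor$ steps, the initial vector has been multiplied by $e^{-i\eta c_p\cos2\kappa}$, up to a phase independent of $\kappa$ and an error $O(g)$. The Fourier series of this factor gives (9).

It remains to check that $c_p$ does not vanish identically. As $w\to-\infty$, Eq. (16) shows that $\Delta_{1,p}$ tends continuously to $-\infty$. It also gives, modulo $2\pi$,

$$\Delta_{1,p}+\Delta_{-1,p}=\frac{\Lambda^2}{|w|}\,[1+o(1)],\qquad \Delta_{\nu,-p}=\Delta_{\nu,p}+\pi+O(e^{\pi w}).$$

So each of the two cotangents with $\nu=1$ has poles at which the other three cotangents in (18) are finite. At least one of $a,b$ is nonzero. Thus $c_p$ is a meromorphic function with poles, and its zeros are isolated. ∎

Theorems 1 and 2(a) together establish the quantum Arnol'd diffusion for the Hamiltonian (1). For any accuracy, one chooses $N$, then $\Lambda$, then $g$, and finally a small enough $\mu$. For $\gamma\notin\pi\mathbb Z$, the absorbed energy is then distributed, to that accuracy, as a Gaussian of variance $Dt_N$, where

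$$D=\frac{(\hbar\omega g)^2\lambda}{L}=\frac{(\omega f_0X_1)^2(A^2+B^2)}{4\lambda L}.$$

This is Chirikov's coefficient, the classical mean square kick divided by the duration of a passage. The independence of the phases has here been proved rather than assumed.

The theorems also correct the criterion based on $M_s$. Near the separatrix, the pendulum has asymptotically $L/\pi$ levels per energy interval $h$ [12]. The classical layer is at least as wide as the energy exchanged in one passage, which is of order $g\Lambda h$. Hence $M_s$ grows at least in proportion to $g\Lambda L$, and it diverges in the limit (6) for every fixed $g>0$.

Nevertheless, for small $g$ and generic tuning, nothing moves during $g^{-r}$ passages, although the diffusive estimate $g\sqrt N$ is very large by then if $r>2$. This suppression is a quantum effect, since the classical map (17) depends on $g$ only through a phase. Diffusion requires the exchange of quanta in a single passage, and a large number of levels in the layer cannot replace that.

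At the exact midpoint, the suppression fails even for arbitrarily small $g$. Absorbing one quantum from each harmonic of the force raises $q$ by two and returns $w$ to its initial value. This process is resonant at every $q$, as in the quantum resonance of the kicked rotator [16]. It gives the ballistic law $|q|\sim g^2N$, which overtakes the diffusive estimate once $N\gg g^{-2}$.

The limits above are taken successively, and we prove convergence of distributions without rates. We do not address the saturation at long times for large $g$, nor the particular parameter values simulated in Refs. [6,7].

In conclusion, we have derived an explicit quantum separatrix map for the Arnol'd diffusion of two driven oscillators, valid over any multiple of the Ehrenfest time. It yields the classical diffusion law when many quanta are exchanged per passage. When much less than one quantum is exchanged, it yields freezing or ballistic motion, depending on the tuning. The quantum border is thus governed by $g$ rather than by the number of levels in the stochastic layer.
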